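\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Prescribing the shape kernel of a Peano continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q52, 55Q07; Secondary 55Q05, 54F15, 03E15}

\begin{document}

\begin{abstract}
The elements of the fundamental group of a Peano continuum that escape every polyhedral approximation form a subgroup, the shape kernel. We determine which abelian groups and which finitely generated groups arise in this way. An abelian group is a shape kernel if and only if its addition table is analytic. In particular, every countable abelian group is one, and polyhedra can miss exactly one element. A finitely generated group is a shape kernel if and only if it is abelian, although the free group of countably infinite rank does occur.
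\end{abstract}

\maketitle

\section{Introduction}

\noindent A Peano continuum $X$ is a limit of finite polyhedra, whose fundamental groups record a good part of $\pi_1(X)$. The part that they do not record is a normal subgroup $N(X)$, called the \emph{shape kernel} (see \S\ref{invisible}). Much work has gone into deciding when this group is trivial. It is trivial if $X$ is one-dimensional \cite{EK} or planar \cite{FZ}, while for the Griffiths twin cone it is all of $\pi_1(X)$. Recently, Brazas and Fischer \cite{BFi} constructed a Peano continuum whose shape kernel is uncountable, although neither of the two familiar local causes is present.

Far less is known about which groups $N(X)$ can be. In all examples known to us, it is trivial or uncountable, and there are reasons to expect that this is always so. Shelah proved that $\pi_1(X)$ is either finitely generated or of the cardinality of the continuum \cite{Sh}, and in the first case $N(X)=1$ \cite{DV}. The usual source of undetected elements, infinite products of small loops, supplies uncountably many at once. Moreover, Conner, Herfort, Kent and Pave\v{s}i\'c have shown that the homological analogue of $N(X)$ is always cotorsion \cite{CHKP}, so that it is never infinite cyclic, for example.

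We show that this expectation is false, and we solve the realization problem for two classes of groups:
\begin{itemize}
\item[(1)] An \emph{abelian} group is the shape kernel of a Peano continuum if and only if it is analytic (Theorem~\ref{main}). This includes all countable abelian groups.
\item[(2)] A \emph{finitely generated} group is the shape kernel of a Peano continuum if and only if it is abelian (Corollary~\ref{fg}).
\end{itemize}
Thus $\mathbb{Z}/2$, $\mathbb{Z}$, $\mathbb{Q}$ and $\mathbb{R}/\mathbb{Q}$ are shape kernels, while the symmetric group $S_3$ and the free group of rank two are not. On the other hand, the free group of countably infinite rank is a shape kernel (Theorem~\ref{free}).

Without local connectedness, such groups are not hard to produce (see \S\ref{cell}, and compare \cite{V}). Local connectedness can be restored by attaching small arcs, but then the given group acquires uncountably many conjugates. Identifying them would require new cells, hence new arcs, and so on. We stop this regress after two rounds by means of a product of three factors, in which each new loop commutes with some copy of the given group (see \S\ref{cylinder}). The main technical step is Theorem~\ref{arcs}, which determines the effect of the arcs on the shape kernel.

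In the last section we return to the setting of \cite{BFi} and show that every finitely generated abelian group can be lost without any local cause (Theorem~\ref{nonlocal}).

\section{Invisible loops}\label{invisible}

\noindent A \emph{compactum} is a compact metric space and a \emph{continuum} is a connected compactum. All polyhedra are compact and connected, and homology is singular with integer coefficients.

Every continuum $C$ is the limit of an inverse sequence of polyhedra. Whenever $C$ is written as such a limit, or as a limit of compact manifolds, each map from $C$ to a polyhedron factors up to homotopy through one of the projections \cite{MS}. The projections induce the canonical homomorphism $\Phi:\pi_1(C,c)\to\check\pi_1(C,c)$ to the first \v{C}ech homotopy group.

\begin{definition}
A loop in a continuum $C$ is \emph{invisible} if every map from $C$ to a polyhedron takes it to a null-homotopic loop. The classes of invisible loops at $c$ form the \emph{shape kernel} $N(C)=\ker\Phi$. We put $\bar\pi(C)=\pi_1(C,c)/N(C)$.
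\end{definition}

Maps take invisible loops to invisible loops, and $N(C\times C')=N(C)\times N(C')$. For $U\subseteq C$, let $\pi(U)\leqslant\pi_1(C,c)$ be the normal subgroup generated by all path-conjugates of loops in $U$.

\begin{proposition}\label{spanier}\cite[Theorem 6.1]{BFa}
For a Peano continuum $X$, the group $N(X)$ is the intersection, over all open covers $\mathcal U$ of $X$, of the subgroups $\langle\pi(U)\mid U\in\mathcal U\rangle$.
\end{proposition}

\begin{definition}
A sequence of maps $h^{(j)}:C\to K^{(j)}$ into polyhedra is \emph{detecting} if every loop whose images under all $h^{(j)}$ are null-homotopic is invisible. We then write
\[h_k=(h^{(1)},\dots,h^{(k)}):C\to K_k=K^{(1)}\times\cdots\times K^{(k)}.\]
\end{definition}

For example, the projections of an inverse limit representation form a detecting sequence.

\begin{definition}
A compactum is \emph{$1$-LC} if for every $\epsilon>0$ there is a $\delta>0$ such that every loop of diameter less than $\delta$ bounds a singular disk of diameter less than $\epsilon$. A continuum is \emph{locally faithful} if it satisfies this condition for invisible loops.
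\end{definition}

Neither condition includes local path connectedness.

\begin{remark}\label{cyl}
We write $\Cyl(B\leftarrow M\to B')$ for the double mapping cylinder of two maps of compacta. It is covered by two open sets that deformation retract onto $B$ and $B'$ and meet in $M\times(0,1)$. Hence van Kampen's theorem and the Mayer--Vietoris sequence apply without local hypotheses. A small loop close to $B$ or $B'$ slides into that end by a small homotopy. So the cylinder is $1$-LC if $B$, $M$ and $B'$ are.

In the same way, $\Sigma M=(M\times[0,1])/(M\times\{0,1\})$ is $1$-LC if $M$ is, and $H_1(\Sigma M)\cong H_0(M)$, where the circle over $m\in M$ corresponds to the path component of $m$.
\end{remark}

Let $V\subseteq[0,1]$ be the Cantor set. Recall that a subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. We use the basic properties of such sets as presented in \cite{Ke}.

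\begin{definition}\label{analytic}
An abelian group $A$ is \emph{analytic} if there is a surjection $\theta:V\to A$ for which the addition table
\[\mathcal R=\{(u,v,w)\in V^3\mid\theta(u)+\theta(v)=\theta(w)\}\]
is analytic.
\end{definition}

Every nonempty Polish space is the image of $V$ under a Borel map, and Borel preimages of analytic sets are analytic. So we may replace $V$ by any Polish space in this definition. In particular, countable abelian groups and Polish abelian groups are analytic, as are their quotients by analytic subgroups.

\begin{lemma}\label{necessary}
If the shape kernel of a continuum is abelian, then it is analytic.
\end{lemma}

\begin{proof}
Uniformly close loops in a polyhedron are homotopic. So the invisible based loops form a closed subset of the loop space, hence a Polish space, and it maps onto the shape kernel. The set of triples $(\alpha,\beta,\gamma)$ of such loops with $\alpha\cdot\beta\simeq\gamma$ is analytic, because it is a projection of the Polish space of such triples together with a homotopy.
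\end{proof}

The cardinality of an analytic group can be finite, countably infinite, or that of the continuum. This leaves much more room than Shelah's theorem would suggest, and leads to the following.

\begin{question}
Which groups are shape kernels of Peano continua? Can a nontrivial finite or countable group be one?
\end{question}

Our answers are Theorem~\ref{main}, Corollary~\ref{fg} and Theorem~\ref{free}.

\section{Attaching arcs to a continuum}\label{attaching}

\begin{definition}
A compactum $P$ is obtained from a closed subset $C$ by \emph{attaching arcs} if there are paths $e_1,e_2,\ldots:[0,1]\to P$, with endpoints in $C$ and diameters tending to $0$, that map $(0,1)$ homeomorphically onto pairwise disjoint open sets whose union is $P\setminus C$.
\end{definition}

\begin{remark}\label{peano}
Every continuum $C$ can be made into a Peano continuum in this way (cf.\ \cite[Lemma 5.1]{BM}). Indeed, glue $[0,1]$ to $C$ along a continuous surjection $V\to C$. The result is a metrizable image of $[0,1]$. It is finite-dimensional if $C$ is.
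\end{remark}

For the rest of this section, let $P$ be obtained from $C$ by attaching arcs.

\begin{lemma}\label{frontier}
Let $S$ be a compact connected surface and let $g:S\to P$ be a map with $g(\partial S)\subseteq C$. Suppose that every simple closed curve in $S\setminus g^{-1}(C)$ separates $S$. Then, for each component $F$ of $g^{-1}(C)$, the restriction $g|_F$ extends to a map $S\to C$.
\end{lemma}

\begin{proof}
Let $O$ be a component of $S\setminus F$. We claim that $g$ is constant on the frontier of $O$. Let $x$ and $x'$ be frontier points and let $\eta>0$. Choose paths $\sigma$ and $\sigma'$ of diameter less than $\eta$ from $x$ and $x'$ into $O$, and join their ends by a path $\tau$ in $O$.

The component $F$ is the intersection of its clopen neighborhoods in $g^{-1}(C)$. So it has a neighborhood $S'$ in $S$ that is a compact connected subsurface, lies within $\eta$ of $F$, misses $\tau$, and has a frontier consisting of simple closed curves that miss $g^{-1}(C)$. Each of these curves separates $S$. Hence the component of $S\setminus S'$ containing $\tau$ has only one frontier curve $\kappa$, and both $\sigma$ and $\sigma'$ meet $\kappa$.

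Now $g(\kappa)$ is a connected subset of one open arc, and it lies arbitrarily close to $C$ when $\eta$ is small. So either this arc is small or $g(\kappa)$ lies near one of its ends. Therefore the diameter of $g(\kappa)$ tends to $0$ with $\eta$, and $g(x)=g(x')$.

Extend $g|_F$ over each $O$ by this constant. The extension is continuous, because a short path from a point of $O$ to $F$ meets the frontier of $O$.
\end{proof}

\begin{corollary}\label{homology}
If $C$ is path connected, then $H_1(C)\to H_1(P)$ is injective.
\end{corollary}

\begin{proof}
Suppose that a loop in $C$ bounds a map $g:S\to P$ of an orientable surface with one boundary circle, and choose $S$ of least genus. A simple closed curve in $S\setminus g^{-1}(C)$ is mapped into an open arc. If it did not separate, we could cut along it and insert two disks, lowering the genus. Now apply Lemma~\ref{frontier} to the component containing $\partial S$.
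\end{proof}

Suppose that $C$ is a continuum with basepoint $c$ and detecting sequence $h^{(j)}$. Since maps into polyhedra extend to neighborhoods, there are $m_1<m_2<\cdots$ such that $h^{(j)}$ extends over
\[C_j=C\cup\bigcup_{n>m_j}e_n([0,1]).\]
Fix these extensions, so that $h_k$ is defined on $C_k$. Form a polyhedron $K_k^+$ from $K_k$ by attaching an edge from $h_k(e_n(0))$ to $h_k(e_n(1))$ for each $n\leqslant m_k$, and let $h_k^+:P\to K_k^+$ be the evident extension of $h_k$. Note that $\pi_1(K_k)$ is a free factor of $\pi_1(K_k^+)$.

The proof of the next theorem uses the cancellation diagrams of \cite{CC,CCZ}. The closest earlier result is due to Brazas and Kent \cite[Theorem 1.1]{BK}. It detects essential loops in tree-graded spaces, under a uniform hypothesis analogous to local faithfulness.

\begin{theorem}\label{arcs}
Let $P$ be obtained from a locally faithful continuum $C$ by attaching arcs.
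\begin{itemize}
\item[(1)] $N(P)$ is generated by the path-conjugates of invisible loops of $C$.
\item[(2)] If $g\in\pi_1(P,c)$ and $h^+_{k\#}(g)\in\pi_1(K_k)$ for infinitely many $k$, then $g$ is congruent modulo $N(P)$ to the class of a loop in $C$.
\item[(3)] $P$ is locally faithful.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Delta$ be the closed unit disk. Let $\alpha:\partial\Delta\to P$ represent an element $g$ as in (2), and assume that $\alpha$ is constant near the basepoint $1\in\partial\Delta$.

\smallskip
{\bf Step 1.} On the closure of a component $J$ of $\alpha^{-1}(P\setminus C)$, we have $\alpha=e_n\circ\lambda$ for some path $\lambda$ with endpoints in $\{0,1\}$. Deform $\lambda$ linearly into the affine path with the same endpoints. This deformation stays in $\alpha(\overline J)$, so it can be carried out on all $J$ at once. We may thus assume that each $J$ traverses some $e_n$ once, affinely. We call $J$ a \emph{letter} of \emph{index} $n$. Each index occurs only finitely often.

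\smallskip
{\bf Step 2.} If two letters traverse the same arc in opposite directions, we call the convex hull of their closures a \emph{band}. It is filled by chords whose two endpoints have the same image, and we extend $\alpha$ over the band so that it is constant on these chords.

A \emph{$k$-pairing} divides the letters of index at most $m_k$ into such pairs, in such a way that the bands have disjoint interiors. Its \emph{gaps} are the components of the complement of the bands in the open disk. They are convex, and their boundaries are mapped into $C_k$. The gap adjacent to $1$ is the \emph{root}. We call the pairing \emph{good} if $h_k$ takes the boundary loop of every other gap to a null-homotopic loop in $K_k$.

If $h^+_{k\#}(g)\in\pi_1(K_k)$, then there is a good $k$-pairing. Indeed, by the normal form in $\pi_1(K_k^+)$, as long as letters of index at most $m_k$ remain, two consecutive ones are inverse to each other and enclose a loop that is null-homotopic in $K_k$. Pair them, delete them together with this loop, and repeat.

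A good $(k+1)$-pairing restricts to a good $k$-pairing. For a non-root gap of the restriction is composed of bands and non-root gaps of the given pairing, and the boundary map into $K_k$ extends over each of these. Hence the finite set of good $k$-pairings is nonempty for every $k$. By K\"onig's lemma, there is a pairing of all letters whose restrictions are all good.

\smallskip
{\bf Step 3.} Let $\Lambda$ be the closure of the union of $\partial\Delta$ and all bands of this pairing. It is the union of a closed family of non-crossing, possibly degenerate chords, each having endpoints with the same image. So $\alpha$ extends continuously to $\Lambda$, constant on each of these chords.

Each component $G$ of $\Delta\setminus\Lambda$ is convex and bounded by such chords. We again call $G$ a gap, and the one adjacent to $1$ the root. No letter meets $\partial G$, so that
\[\alpha(\partial G)=\alpha(\partial G\cap\partial\Delta)\subseteq C.\]

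Let $G$ be a non-root gap and let $G_k$ be the gap of the $k$-pairing that contains it. Then $\overline G=\bigcap_k\overline{G_k}$, and $G_k$ is not the root for large $k$. If we parametrize radially from a point of $G$, then the loops $\alpha|_{\partial G_k}$ converge uniformly to $\alpha|_{\partial G}$. For fixed $j$ and large $k$, the former are null-homotopic under $h_j$. Hence so is the latter, and $\alpha|_{\partial G}$ is invisible in $C$.

For each $\epsilon>0$, only finitely many gaps have $\operatorname{diam}\alpha(\partial G)\geqslant\epsilon$. Indeed, the connected set $\alpha(\partial G)$ then contains three points at mutual distance at least $\epsilon/2$. By uniform continuity, $\overline G$ contains a triangle inscribed in $\partial\Delta$ whose sides are bounded below in terms of $\epsilon$. So the area of $G$ is bounded below as well.

\smallskip
{\bf Step 4.} Since $C$ is locally faithful, $\alpha$ extends over all but finitely many gaps by maps into $C$ whose diameters tend to $0$. Together these extensions are continuous. Consequently, $g$ is the product of the class of the root loop $\rho$, which lies in $C$, and finitely many path-conjugates of invisible loops of $C$. This proves (2).

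If $g\in N(P)$, then the hypothesis of (2) holds, and $\rho$ is invisible in $P$. As $\pi_1(K_k)\to\pi_1(K_k^+)$ is injective, $\rho$ is invisible in $C$. This proves (1).

Finally, let $\alpha$ be an invisible loop of small diameter. If it misses $C$, it contracts in its own image. Otherwise, take the basepoint on $\alpha$ in $C$. Then all gap loops, including the root loop, are invisible in $C$ and lie in the image of $\alpha$. So all gaps can be filled by small disks, with diameters tending to $0$. This proves (3).
\end{proof}

\section{The cell-like continuum $Z$ of an analytic group}\label{cell}

\noindent Let $A$ be an analytic abelian group, with $\theta$ and $\mathcal R$ as in Definition~\ref{analytic}. Then
\[A\cong\mathbb{Z}[V]/\langle u+v-w\mid(u,v,w)\in\mathcal R\rangle,\]
where $\mathbb{Z}[V]$ is free abelian on $V$. Since $\mathcal R$ need not be compact, we attach a compact family of relators and disable the unwanted ones. The device of using sine curves for this purpose is due to Becker \cite{Be}; see also \cite{Wu}.

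For $d>0$, let $\Gamma_d\subseteq[0,1]^2$ be the graph of
\[s\mapsto\min\{1,s/d\}\sin^2(\pi/s),\]
with the value $0$ at $s=0$. This is an arc from $(0,0)$ to $(1,0)$. Let $\Gamma_0$ be the union of $I_0=\{0\}\times[0,1]$ and the graph of $\sin^2(\pi/s)$ for $0<s\leqslant1$. The set $\bigcup_{0\leqslant d\leqslant 1}\{d\}\times\Gamma_d$ is compact.

\begin{lemma}\label{Z0}
There is a path-connected, finite-dimensional, $1$-LC compactum $Z_0$ with $H_1(Z_0)\cong A$.
\end{lemma}

\begin{proof}
Let $b_1,b_2,\dots$ be distinct points that are dense in $V$. Their complement $B$ is homeomorphic to $\mathbb{N}^{\mathbb{N}}$, so there is a continuous surjection $B\to\mathcal R$. Let $D\subseteq V\times V^3$ be the closure of its graph. A point $x=(b,(u,v,w))$ of $D$ lies on the graph if and only if $b\in B$. Put
\[Y_x=\{(0,0)\}\cup\bigcup_{n\geqslant1}2^{-n}\left((1,0)+\Gamma_{|b-b_n|}\right),\qquad Y=\bigcup_{x\in D}\{x\}\times Y_x.\]
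Then $Y$ is compact. If $b\in B$, then $Y_x$ is an arc from $(0,0)$ to $(1,0)$. Otherwise, exactly one of its pieces is a copy of $\Gamma_0$, and $Y_x$ has two path components, one containing $(0,0)$ and the other $(1,0)$. Every loop in $Y$ lies in a single $Y_x$. Since $Y_x$ contains no simple closed curve, the image of the loop is a dendrite, in which it contracts. So $Y$ is $1$-LC.

Embed $D\times\{0,1\}$ in $Y$ by $(x,i)\mapsto(x,(i,0))$. The induced map on $H_0$ is onto, and its kernel is generated by the differences $(x,0)-(x,1)$ with $b\in B$. Define $\Sigma(D\times\{0,1\})\to\Sigma V$ by sending the circle over $(x,0)$ to the circle over $u$ followed by the circle over $v$, and the circle over $(x,1)$ to the circle over $w$. Put
\[Z_0=\Cyl\left(\Sigma V\leftarrow\Sigma(D\times\{0,1\})\to\Sigma Y\right).\]
By Remark~\ref{cyl}, $Z_0$ is $1$-LC, and the Mayer--Vietoris sequence gives the above presentation of $A$ for $H_1(Z_0)$.
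\end{proof}

\begin{proposition}\label{Z}
There is a path-connected, finite-dimensional, $1$-LC continuum $Z$ with $H_1(Z)\cong A$, such that every map from $Z$ to a polyhedron is null-homotopic, and whose basepoint $z$ has a cone neighborhood with vertex $z$.
\end{proposition}

\begin{proof}
Embed $Z_0$ in a cube $Q$ and put
\[Z_1=(Z_0\times\Gamma_0)\cup(Q\times I_0).\]
Its path components are $Z_0\times(\Gamma_0\setminus I_0)\simeq Z_0$ and the convex set $Q\times I_0$. A loop in $\Gamma_0$ contracts in its own image, so $Z_1$ is $1$-LC. Choose $z_0\in Z_0$ and let $Z$ be the mapping cone of the inclusion $\{z_0\}\times\Gamma_0\to Z_1$, with vertex $z$. Then $Z$ is path connected and $1$-LC. Since $H_1(\Gamma_0)=0$ and the inclusion is bijective on path components, $H_1(Z)\cong H_1(Z_1)\cong A$.

Repeat this construction with $I_\epsilon=[0,\epsilon]\times[0,1]$ in place of $I_0$ and $\Gamma_0\cup I_\epsilon$ in place of $\Gamma_0$. The result $Z^\epsilon$ is the mapping cone of a map between contractible spaces, hence contractible. The compacta $Z^\epsilon$ decrease to $Z$. So every map from $Z$ to a polyhedron extends over some $Z^\epsilon$ and is null-homotopic.
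\end{proof}

\section{The double mapping cylinder $X$}\label{cylinder}

\noindent Let $Z$ be as in Proposition~\ref{Z}. All of its loops are invisible, and it is locally faithful. We construct four spaces:
\begin{itemize}
\item $P$ is a Peano continuum obtained from $Z$ by attaching arcs;
\item $C=\Cyl(P\times P\leftarrow Z\vee Z\to Z)$, where $Z\vee Z=(Z\times\{z\})\cup(\{z\}\times Z)$ is included in $P\times P$ and is folded onto $Z$;
\item $T$ is a Peano continuum obtained from $C$ by attaching arcs;
\item $X=\Cyl(T\times P\leftarrow P\times P\times P\to P\times T)$, where the inclusion $P\times P\subseteq T$ is applied to the first two and to the last two factors, respectively.
\end{itemize}
Then $X$ is a finite-dimensional Peano continuum. We use the basepoints $z$, $(z,z)$ and $(z,z,z)$.

By Theorem~\ref{arcs}, $P$ is locally faithful and $N(P)$ is the normal closure of the image of $\pi_1(Z)$. By Corollary~\ref{homology}, we may regard $A=H_1(Z)$ as a subgroup of $M=H_1(P)$.

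By van Kampen's theorem, $\pi_1(C)$ is the quotient of $\pi_1(P)\times\pi_1(P)$ by the relations $(g,1)=(1,g)$ for $g\in\pi_1(Z)$. Accordingly,
\[H_1(C)=(M\oplus M)/\{(a,-a)\mid a\in A\}.\]

Choose a detecting sequence $f^{(j)}:P\to L^{(j)}$. The map $f^{(j)}\times f^{(j)}$ is null-homotopic on $Z\times Z$, hence on $Z\vee Z$. It therefore extends to a map $h^{(j)}:C\to L^{(j)}\times L^{(j)}$. We identify the target $K_k$ of $h_k$ with $L_k\times L_k$, so that $h_k$ extends $f_k\times f_k$.

\begin{lemma}\label{C}
The sequence $h^{(j)}$ is detecting, $N(C)$ is the image of $N(P)\times N(P)$, and $C$ is locally faithful.
\end{lemma}

\begin{proof}
Every loop in $C$ is homotopic to a loop in $P\times P$. If the latter is null-homotopic under all $h^{(j)}$, then both of its coordinates are invisible in $P$. This gives the first two claims, and it shows that a loop in $P\times P$ that is invisible in $C$ has invisible coordinates.

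A small invisible loop close to $P\times P$ slides to a small loop in $P\times P$, whose coordinates bound small disks because $P$ is locally faithful. Any other small loop lies in the mapping cylinder of $Z\vee Z\to Z$, which is $1$-LC.
\end{proof}

Thus Theorem~\ref{arcs} applies to $T$, with maps $h_k^+:T\to K_k^+$. It shows that $N(T)$ is the normal closure of the image of $\pi_1(Z)$. Since $\pi_1(K_k)\to\pi_1(K_k^+)$ is injective for all $k$, so is
\[\bar\pi(P)\times\bar\pi(P)=\bar\pi(C)\to\bar\pi(T).\]

\begin{lemma}\label{central}
The three copies of $Z$ in $P\times P\times P$ induce the same homomorphism $\pi_1(Z)\to\pi_1(X)$. Its image $G$ is central and isomorphic to $A$.
\end{lemma}

\begin{proof}
For $g\in\pi_1(Z)$, let $g_1,g_2,g_3$ be its three images. We have $g_1=g_2$ because of $T\times P$, and $g_2=g_3$ because of $P\times T$. In $\pi_1(T)\times\pi_1(P)$, the element $g_3$ commutes with the first factor and $g_1$ commutes with the second. So $G$ is centralized by $\pi_1(T\times P)$, and likewise by $\pi_1(P\times T)$. These two groups generate $\pi_1(X)$. Hence $G$ is central, and it is a quotient of $A=H_1(Z)$.

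It remains to see that $A\to H_1(X)$ is injective. Put
\begin{align*}
\overline M&=M^3/\{(a_1,a_2,a_3)\in A^3\mid a_1+a_2+a_3=0\},\\
M'&=(H_1(T)\oplus M)/\{(a,-a)\mid a\in A\}.
\end{align*}
Then $A$ embeds in $\overline M$. By Corollary~\ref{homology}, $H_1(C)$ embeds in $H_1(T)$. Therefore
\[\overline M=(H_1(C)\oplus M)/\{(a,-a)\mid a\in A\}\]
embeds in the quotient $M'$ of $H_1(T\times P)$. Symmetrically, $\overline M$ embeds in a quotient $M''$ of $H_1(P\times T)$. By the Mayer--Vietoris sequence, $H_1(X)$ maps to the pushout of the abelian groups $M'\leftarrow\overline M\to M''$. As both arrows are injective, this pushout contains $\overline M$, and hence $A$.
\end{proof}

\begin{lemma}\label{exact}
$N(X)=G$.
\end{lemma}

\begin{proof}
Since all loops in $Z$ are invisible, $G\leqslant N(X)$. By van Kampen's theorem and the descriptions of $N(P)$ and $N(T)$,
\[\pi_1(X)/G=\left(\bar\pi(T)\times\bar\pi(P)\right)\ast_{\bar\pi(P)^3}\left(\bar\pi(P)\times\bar\pi(T)\right),\]
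with injective edge maps. The maps $h_k^+$ and $f_k$ induce a map from $X$ to the polyhedron
\[X_k=\Cyl\left(K_k^+\times L_k\leftarrow L_k\times L_k\times L_k\to L_k\times K_k^+\right),\]
whose fundamental group is also an amalgamated product with injective edge maps.

Let $1\neq\gamma\in\pi_1(X)/G$. If $\gamma$ lies in $\bar\pi(P)^3$, then it has nontrivial image in $\pi_1(L_k)^3\leqslant\pi_1(X_k)$ for large $k$.

Otherwise, $\gamma$ is a product of elements that come alternately from the two factors and do not lie in the edge group. The $T$-coordinate of such an element is not represented, modulo $N(T)$, by a loop in $C$. By Theorem~\ref{arcs}(2), its image under $h_k^+$ lies outside $\pi_1(K_k)$ for all large $k$. So for large $k$, the image of $\gamma$ in $\pi_1(X_k)$ is again a nonempty reduced product, and is nontrivial.
\end{proof}

Lemmas~\ref{necessary}, \ref{central} and \ref{exact} prove our main result.

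\begin{theorem}\label{main}
An abelian group is isomorphic to the shape kernel of a Peano continuum if and only if it is analytic. The continuum can be chosen to be finite-dimensional, with its shape kernel central in its fundamental group.
\end{theorem}

\begin{corollary}\label{countable}
Every countable abelian group is the shape kernel of a finite-dimensional Peano continuum.
\end{corollary}

\section{Nonabelian shape kernels}

\noindent The restriction to abelian groups is not an artifact of the construction. The category argument in the next proof goes back to Pawlikowski \cite{Pa}; Corson \cite{Co} developed it for analytic subgroups.

\begin{theorem}\label{obstruction}
Let $X$ be a Peano continuum. If $N(X)$ is countable and has only countably many automorphisms, then $N(X)$ is abelian.
\end{theorem}

\begin{proof}
Let $H$ be the centralizer of $N(X)$ in $\pi_1(X)$. It is the kernel of the conjugation action on $N(X)$, so it is normal and of countable index. Membership in a coset of $H$ amounts to countably many commutation relations, and each of these asserts the existence of a homotopy. Hence the loops that represent elements of a given coset form an analytic set.

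We claim that every $x\in X$ has a neighborhood $U$ with $\pi(U)\leqslant H$. Suppose not, and fix a path $\sigma$ from the basepoint to $x$. Since $H$ is normal and $X$ is locally path connected, there are loops $\beta_n$ at $x$, with diameters tending to $0$, such that $[\sigma\cdot\beta_n\cdot\sigma^-]\notin H$. The loop
\[\beta_\epsilon=\sigma\cdot\left(\beta_1^{\epsilon_1}\cdot\beta_2^{\epsilon_2}\cdots\right)\cdot\sigma^-\]
depends continuously on $\epsilon\in\{0,1\}^{\mathbb{N}}$. So the cosets of $H$ divide $\{0,1\}^{\mathbb{N}}$ into countably many analytic sets. These have the Baire property, and one of them is comeager in some cylinder set. For large $n$, switching the $n$th coordinate is a homeomorphism of this cylinder set. Hence there are $\epsilon$ and $\epsilon'$, differing only in the $n$th coordinate, with $[\beta_\epsilon][\beta_{\epsilon'}]^{-1}\in H$. But this element is conjugate to $[\sigma\cdot\beta_n\cdot\sigma^-]^{\pm1}$, a contradiction.

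By the claim and Proposition~\ref{spanier}, $N(X)\leqslant H$.
\end{proof}

Together with Corollary~\ref{countable}, this gives:

\begin{corollary}\label{fg}
A finitely generated group, or more generally a countable group with countably many automorphisms, is the shape kernel of a Peano continuum if and only if it is abelian.
\end{corollary}

The hypothesis on automorphisms cannot be dropped.

\begin{theorem}\label{free}
The free group of countably infinite rank is the shape kernel of a Peano continuum.
\end{theorem}

\begin{proof}
For $k\geqslant1$, let $B_k=\mathbb{Z}[t,t^{-1}]/(t^k-1)$, with generator $b_k$. Let $M$ be the submodule of $\prod_kB_k$ generated by the elements
\[x_n=\sum_{k\geqslant n}2^{k-n}b_k\qquad(n\geqslant1).\]
It contains $b_n=x_n-2x_{n+1}$. Being a countable subgroup of $\mathbb{Z}^{\mathbb{N}}$, it is free abelian \cite{Sp}. So $\mathbb{T}=\Hom(M,S^1)$ is a countable product of circles, with fundamental group $U=\Hom(M,\mathbb{Z})$. Let $Y$ be the mapping torus of the automorphism of $\mathbb{T}$ induced by $t$, so that $\pi_1(Y)=U\rtimes\mathbb{Z}$.

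Restriction to $B_k$ maps $Y$ to the mapping torus of an automorphism of a $k$-torus, which is a polyhedron. If $u\in U$ vanishes on all $B_k$, then $u(t^jx_n)=2u(t^jx_{n+1})$ for all $j$ and $n$, so that $u=0$. Hence $N(Y)=1$.

The elements $t^jx_1$ ($j\in\mathbb{Z}$) are linearly independent in $M/3M$, because no nonzero Laurent polynomial over $\mathbb{Z}/3$ is divisible by all $t^k-1$. In particular,
\[U_0=\{u\in U\mid u(x_1)\equiv0\bmod3\}\]
has index $3$ in $U$. It corresponds to the covering $\mathbb{T}'\to\mathbb{T}$ pulled back from the threefold covering of $S^1$ by evaluation at $x_1$. Form a Peano continuum $X$ by gluing both ends of $\mathbb{T}'\times[0,1]$ to $\mathbb{T}\subseteq Y$ along this covering. Then
\[\pi_1(X)=\langle\pi_1(Y),s\mid[u,s]=1\text{ for }u\in U_0\rangle.\]
The space $X$ retracts onto $Y$. The kernel of the induced homomorphism is free on the conjugates of $s$, which are indexed by the countably infinite set $\pi_1(Y)/U_0$. This kernel contains $N(X)$. A nontrivial normal subgroup of a free group of infinite rank is free of infinite rank, so it suffices to show that $N(X)\neq1$.

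Let $u\in U\setminus U_0$, so that $[u,s]\neq1$. Fix a basis of $M$. Any map $h$ from $X$ to a polyhedron kills all sufficiently small loops, and hence all but finitely many of the coordinate functionals $v\in U$. By the linear independence above, one of the functionals killed by $h$ satisfies $v(t^jx_1)\not\equiv0\bmod3$ for some $j$. Then $v\circ t^j$ is conjugate to $v$ in $\pi_1(Y)$, and together with $U_0$ it generates $U$. Hence $h_\#(U)=h_\#(U_0)$ and $h_\#([u,s])=1$. So $[u,s]\in N(X)$.
\end{proof}

\section{Comparison with local properties}

\noindent Following \cite{BFi}, we call $X$ \emph{completely homotopically Hausdorff} (CHH) if for each $x\in X$, the subgroups $\pi(U)$, for neighborhoods $U$ of $x$, have trivial intersection. Also, $\pi_1(X)$ is T$_1$ in the quotient of the compact-open topology if and only if no essential loop is a uniform limit of null-homotopic loops. The example in \cite{BFi} has both properties and an uncountable shape kernel. We now use a second construction to obtain both properties with any finitely generated abelian shape kernel.

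\begin{lemma}\label{arcless}
Let $Y$ be obtained by attaching arcs to a compactum $W$ that contains no arc.
\begin{itemize}
\item[(1)] Every composition $S^2\to Y\to S^2$ is null-homotopic.
\item[(2)] If $W$ is connected, then $N(Y)=1$, and every uniformly convergent sequence of null-homotopic loops, based at a point of $W$, extends to an equicontinuous sequence of maps $\Delta\to Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $g:S^2\to Y$. Every map $S^2\to W$ is constant. So, by Lemma~\ref{frontier}, $g$ is constant on each component of $g^{-1}(W)$. Consider the monotone-light factorization $S^2\to S'\to Y$ of $g$. The preimage of $W$ in $S'$ is compact and totally disconnected. Its complement is a countable union of compacta that admit light maps to an interval, and these have dimension at most one. By the sum theorem, $\dim S'\leqslant1$, so that every map $S'\to S^2$ is null-homotopic \cite{HW}.

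(2) All loops in $W$ are constant, so $N(Y)=1$ by Theorem~\ref{arcs}. The null-homotopy constructed in its proof consists of the deformation of Step~1, followed by a map of $\Delta$ that is constant on each chord of $\Lambda$ and on each gap. We check that both are equicontinuous along the sequence.

The deformation has uniformly small oscillation over every component $J$ that is short or has large index. Over any other $J$, it interpolates linearly, in one of finitely many arcs, between the given loop and an affine path of bounded slope. So the deformations, and the loops at which they end, are equicontinuous.

For the second map, consider two nearby points of $\Delta$. Unless they lie in the same gap, we can move them toward each other until they lie in $\Lambda$, without changing their images. They then lie on two nearby non-crossing chords. By compactness, such chords have two endpoints that are close to each other. So equicontinuity follows from that of the boundary loops.
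\end{proof}

\begin{theorem}\label{nonlocal}
For every finitely generated abelian group $A$, there is a finite-dimensional Peano continuum $X$ such that $N(X)\cong A$, $X$ is CHH, and $\pi_1(X)$ is T$_1$.
\end{theorem}

\begin{proof}
Both properties pass to finite products, so we may assume that $A$ is cyclic. Choose a bundle $E\to S^2$ with simply connected total space, whose fiber $F$ is a closed manifold with $\pi_1(F)\cong A$. For $A=\mathbb{Z}$, take the Hopf bundle. For $A=\mathbb{Z}/n$, take the associated bundle whose fiber is the lens space $S^3/(\mathbb{Z}/n)$, with the action of the circle $S^1/(\mathbb{Z}/n)$. The orbits of this action generate $\pi_1(F)$, so that $\pi_1(E)=1$.

By Henderson \cite{He}, there is a map $\phi:[0,1]\to[0,1]$, fixing $0$ and $1$, whose inverse limit is the pseudo-arc. The product $\phi\times\phi$ induces a map of degree one on $S^2=[0,1]^2/\partial[0,1]^2$. Let $W$ be the inverse limit of this map, with first projection $w:W\to S^2$. The complement of one point of $W$ embeds in the square of the pseudo-arc, so $W$ contains no arc. Attach arcs to $W$ to obtain a Peano continuum $Y$, and extend $w$ over $Y$. Let $p:X\to Y$ be the pullback of $E$ by $w$. Then $X$ is a finite-dimensional Peano continuum. We take its basepoint over $W$.

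The connecting homomorphism $\pi_2(Y)\to\pi_1(F)$ factors through $w_\#:\pi_2(Y)\to\pi_2(S^2)$, which is zero by Lemma~\ref{arcless}(1). So $\pi_1(F)$ embeds in $\pi_1(X)$ as the kernel of $p_\#$. Since $N(Y)=1$, we have $N(X)\leqslant\pi_1(F)$. On the other hand, $p^{-1}(W)$ is an inverse limit of pullbacks of $E$ by maps of degree one, which are simply connected manifolds. Hence all of its loops are invisible, and $N(X)=\pi_1(F)\cong A$.

To see that $X$ is CHH, let $x\in X$. Choose a closed neighborhood $D$ of $p(x)$ such that $w(D)$ lies in a disk. After a homotopy of $w$, which does not change the isomorphism type of the bundle, $w$ factors through $Y'=Y/D$. Let $X'$ be the pullback of $E$ to $Y'$. The space $Y'$ is obtained by attaching arcs to $(W\cup D)/D$, which contains no arc. So, as before, $\pi_1(F)$ embeds in $\pi_1(X')$. The natural map $X\to X'$ takes some neighborhood $U$ of $x$ into a ball in a single fiber. Hence $\pi(U)\cap\pi_1(F)=1$. The intersection of all $\pi(U)$ lies in $N(X)=\pi_1(F)$, and is therefore trivial.

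Finally, let $\alpha$ be a uniform limit of null-homotopic loops $\alpha_k$. By Lemma~\ref{arcless}(2) and the Arzel\`a--Ascoli theorem, we may assume that the loops $p\circ\alpha_k$ extend to maps $g_k:\Delta\to Y$ that converge uniformly to an extension $g$ of $p\circ\alpha$. If we trivialize the pullback of $E$ by $w\circ g$, then $\alpha$ becomes a loop in $F$, whose class is $[\alpha]\in\pi_1(F)\leqslant\pi_1(X)$. This class depends only on the homotopy class of the pair formed by the disk $w\circ g$ in $S^2$ and the lift of its boundary to $E$. Uniformly close pairs are homotopic. So $[\alpha]=[\alpha_k]=1$ for large $k$.
\end{proof}

Our results do not describe all nonabelian shape kernels, and we do not know whether any of our examples can be placed in $\mathbb{R}^3$.

\begin{question}
Which countable nonabelian groups are shape kernels of Peano continua? Can a Peano continuum in $\mathbb{R}^3$ have a nontrivial countable shape kernel?
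\end{question}

\begin{thebibliography}{99}

\bibitem{Be} H. Becker, \emph{The number of path-components of a compact subset of $\mathbb{R}^n$}, Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998, 1--16.

\bibitem{BFa} J. Brazas and P. Fabel, \emph{Thick Spanier groups and the first shape group}, Rocky Mountain J. Math. 44 (2014), 1415--1444.

\bibitem{BFi} J. Brazas and H. Fischer, \emph{Nonlocal loss of first homotopy in polyhedral approximations of Peano continua}, arXiv:2508.01041.

\bibitem{BK} J. Brazas and C. Kent, \emph{Fundamental groups of disjointly tree-graded spaces}, arXiv:2603.07282.

\bibitem{BM} J. Brazas and A. Mitra, \emph{Higher homotopy wild sets}, arXiv:2505.23665.

\bibitem{CC} J.W. Cannon and G.R. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

\bibitem{CCZ} J.W. Cannon, G.R. Conner and A. Zastrow, \emph{One-dimensional sets and planar sets are aspherical}, Topology Appl. 120 (2002), 23--45.

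\bibitem{CHKP} G.R. Conner, W. Herfort, C. Kent and P. Pave\v{s}i\'c, \emph{A canonical splitting of the first homology group of Peano continua}, arXiv:2608.16780.

\bibitem{Co} S.M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem{DV} J. Dydak and \v{Z}. Virk, \emph{Fundamental groups of Peano continua}, arXiv:0903.3154.

\bibitem{EK} K. Eda and K. Kawamura, \emph{The fundamental groups of one-dimensional spaces}, Topology Appl. 87 (1998), 163--172.

\bibitem{FZ} H. Fischer and A. Zastrow, \emph{The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. 5 (2005), 1655--1676.

\bibitem{He} G.W. Henderson, \emph{The pseudo-arc as an inverse limit with one binding map}, Duke Math. J. 31 (1964), 421--425.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

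\bibitem{Ke} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MS} S. Marde\v{s}i\'c and J. Segal, \emph{Shape Theory}, North-Holland, 1982.

\bibitem{Pa} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem{Sp} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. 9 (1950), 131--140.

\bibitem{V} \v{Z}. Virk, \emph{Realizations of countable groups as fundamental groups of compacta}, arXiv:0810.3412.

\bibitem{Wu} F. Wu, \emph{Fundamental groups and descriptive set theory}, arXiv:2512.02355.

\end{thebibliography}

\end{document}
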